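\documentclass{amsart}
\title{A sharp upper bound for the height of solutions to Thue equations over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
We find the best constant, independent of the degree, in the linear height bound for Thue equations over function fields of characteristic zero. For the projective height of a solution this constant is $3$; the bounds of Schmidt and Mason have the constants $89$ and $8$. Our inequality is attained in every degree, and by cubic forms of every positive height. The proof rests on a linear relation among four binary forms attached to a solution.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $k$ be an algebraically closed field of characteristic zero, and let $K$ be a function field in one variable over $k$, of genus $g$. Our subject is the equation
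\begin{equation}\label{thue}
F(X,Y)=1,
\end{equation}
where
$$
F(x,y)=a_0x^n+a_1x^{n-1}y+\dots+a_ny^n,\qquad a_i\in K.
$$
Throughout, we assume that $F$ has at least three pairwise non-proportional linear factors over $\overline K$. The integral solutions of (\ref{thue}) are known to have height at most linear in the height of $F$. We determine the optimal form of this bound, uniformly in $n$.

For a place $v$ of $K$ and a non-zero tuple or polynomial $A$ over $K$, let $v(A)$ be the least order at $v$ of its entries or coefficients. The height of $A$ is $h(A)=-\sum_v v(A)$. If $P=(X:Y)\in\mathbb P^1(K)$ and $F(X,Y)\neq0$, put $h(P)=h(X,Y)$ and
$$
\lambda_v=v\bigl(F(X,Y)\bigr)-v(F)-n\,v(X,Y)\geq0 .
$$
Let $s(F,P)$ be the number of places with $\lambda_v>0$. These are the places at which $P$ reduces to a zero of $F$.

\begin{thm}\label{main}
Let $P=(X:Y)\in\mathbb P^1(K)$ satisfy $F(X,Y)\ne0$, and suppose that $h(F)$ and $h(P)$ are not both zero. Then
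\begin{equation}\label{ineq}
h(P)\leq 3h(F)+2g-2+s(F,P).
\end{equation}
Equality occurs over $K=k(t)$ in each of the following cases.

\bigskip

\begin{tabular}{l @{\qquad} l @{\qquad} l @{\qquad} l}
\hline
$n$ & $h(F)$ & $s(F,P)$ & $h(P)$\\
\hline
$3$ & any $H\geq1$ & $2$ & $3H$\\
any $n\geq3$ & $1$ & $1$ & $2$\\
$3$ & $0$ & any $s\geq3$ & $s-2$\\
\hline
\end{tabular}
\end{thm}

\bigskip

The first row comes from the identity
\begin{equation}\label{cubic}
X^3+tX^2Y-XY^2+tY^3=8t^5,\qquad X=t^3+t,\quad Y=1-t^2 .
\end{equation}
It shows that the coefficient $3$ cannot be lowered, whatever function of $g$ and $s(F,P)$ is added to the right side of (\ref{ineq}).

For a finite set $S$ of places, write $\mathcal O_S$ for the ring of functions with no pole outside $S$.

\begin{cor}\label{int}
Suppose that $H=h(1,a_0,\dots,a_n)\geq1$. Every solution $X,Y\in\mathcal O_S$ of (\ref{thue}) satisfies
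$$
h(1,X,Y)\leq\Bigl(4+\frac1n\Bigr)H+2g-2+|S| .
$$
If all $a_i$ lie in $\mathcal O_S$, then
$$
h(X,Y)\leq3H+2g-2+|S|\qquad\text{and}\qquad h(1,X,Y)\le h(X,Y)+\frac Hn .
$$
\end{cor}

\begin{cor}\label{poly}
Suppose that the $a_i$ are polynomials in $k[t]$ of degree at most $H$, where $H\geq1$. Every solution $X,Y\in k[t]$ of (\ref{thue}) satisfies
$$
\max(\deg X,\deg Y)\leq3H-1 .
$$
If moreover the coefficient of $t^H$ in $F$ is a form with non-zero discriminant, then there are at most $2n$ such solutions, up to multiplication by $n$-th roots of unity.
\end{cor}

The hypothesis on the linear factors cannot be dropped: the equation $X^2-(t^2-1)Y^2=1$ has polynomial solutions of every degree. On the other hand, $F$ may be reducible and may have repeated factors.

That the solutions have bounded height goes back to Gill \cite{Gil}, and Osgood \cite{Osg} made this effective. Schmidt \cite{Sch} obtained the linear bound
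$$
89H+212g+|S|-1 .
$$
For forms that split over $K$, Mason \cite{Mas} proved the bound
$$
8H+2g+|S|-1 .
$$
In both results $H$ is a height of the equation and the solutions are measured by an affine height, so they should be compared with Corollary \ref{int}. To apply Mason's bound to a general form one first passes to its splitting field, and the genus of that field enters. Estimates of this kind are the usual starting point for solving families of Thue equations over function fields; see \cite{Zie} and the discussion in \cite{FJP}. Another treatment was given by Dvornicich and Zannier \cite{DZ}. We have not been able to consult it and do not quote its constants.

Two special cases of Theorem \ref{main} are classical in substance. When $F$ is constant, it follows from the Mason--Stothers inequality \cite{Mas,Sto}. For a sufficiently general cubic form over $k[t]$, the degree bound in Corollary \ref{poly} follows from Davenport's inequality for $f^3-g^2$ \cite{Dav}, applied to the syzygy among the covariants. Theorem \ref{main} says that the constant of the cubic case is valid for every form of every degree.

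The idea of differentiating the equation is that of Kolchin \cite{Kol}, Osgood and Schmidt, and we count poles of a logarithmic derivative as Mason and Stothers do. Our argument differs in the relation it produces. This relation is linear in $X,Y$ and their derivatives, and the estimates for its coefficients do not involve $n$.

We do not determine the best asymptotic constant for a single fixed degree $n\geq4$. Our results place it between $2$ and $3$. Also, when $n\ge4$ and $s(F,P)$ is very large compared with $h(F)$, the theorem of Yamanoi \cite{Yam} is stronger than (\ref{ineq}).

\section{Preliminaries}\label{Pre}

Each place $v$ is identified with its order function $K^*\to\mathbb Z$. Since $\sum_v v(a)=0$ for $a\in K^*$, the height $h(A)$ is unchanged when $A$ is multiplied by an element of $K^*$. We may therefore arrange that one entry of $A$ is $1$, which shows that $h(A)\geq0$. Summing the definition of $\lambda_v$ gives
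\begin{equation}\label{sumlambda}
\sum_v\lambda_v=h(F)+n\,h(P).
\end{equation}
The numbers $\lambda_v$ do not change when $F$ or $(X,Y)$ is rescaled.

For a tuple over a finite extension $K'$ of $K$, we sum over the places of $K'$ and divide by $[K':K]$. The resulting height does not depend on the choice of $K'$.

\begin{lemma}[Gauss]\label{gauss}
For non-zero polynomials $A,B$ we have $v(AB)=v(A)+v(B)$ at every place. Consequently $h(AB)=h(A)+h(B)$.
\end{lemma}

Fix $t\in K\setminus k$ and write $a'=da/dt$. This derivation extends uniquely to $\overline K$, where its field of constants is $k$. If $\tau$ is a uniformizer at $v$, then $v(dt)=v(dt/d\tau)$, and
\begin{equation}\label{canon}
\sum_v v(dt)=2g-2 .
\end{equation}

\begin{lemma}\label{logder}
Let $\tau$ be a uniformizer at $v$. The derivation $d/d\tau$ maps the local ring at $v$ into itself. For $a\in K^*$, the function $a^{-1}\,da/d\tau$ has order at least $-1$ at $v$, and order at least $0$ if $v(a)=0$.
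\end{lemma}

\begin{proof}
Expand in Laurent series in $\tau$.
\end{proof}

For a polynomial $A(x,y)$, we denote by $A'$ the result of differentiating its coefficients, and by $A_x,A_y$ its partial derivatives. We will use Euler's identity
\begin{equation}\label{euler}
xF_x+yF_y=nF .
\end{equation}
The forms $F_x$ and $F_y$ are linearly independent over $K$, because otherwise $F$ would be a scalar multiple of a power of a linear form.

\section{Summary of the Proof}\label{sp}

Let $P=(X:Y)$ with $m=F(X,Y)\neq0$. Put
$$
\mu=\frac{m'}{m},\qquad \ell=Yx-Xy,\qquad \ell'=Y'x-X'y,
$$
and consider the following two forms of degree $n$:
\begin{align}
R_1&=YF'-\ell'F_x+(nY'-\mu Y)F,\label{R1}\\
R_2&=-XF'-\ell'F_y-(nX'-\mu X)F.\label{R2}
\end{align}

\begin{prop}\label{P1}
There are forms $G_1,G_2\in K[x,y]$ of degree $n-1$ with $R_1=\ell G_1$ and $R_2=\ell G_2$. They satisfy
\begin{align}
X'F_x+Y'F_y+XG_1+YG_2&=0,\label{rel1}\\
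xG_1+yG_2&=F'-\mu F.\label{rel2}
\end{align}
\end{prop}

\textbf{Definition}. The \emph{rank} of $P$ is the dimension of the $K$-vector space spanned by $F_x$, $F_y$, $G_1$ and $G_2$.

\bigskip

By (\ref{rel1}) and the independence of $F_x$ and $F_y$, the rank is $2$ or $3$. Lemma \ref{scale} below shows that it depends neither on the coordinates of $P$ nor on $t$. We treat the two cases separately.

\begin{prop}\label{P2}
If $P$ has rank $3$, then $h(P)\leq3h(F)+2g-2+s(F,P)$.
\end{prop}

\begin{prop}\label{P3}
If $P$ has rank $2$, then $h(P)\leq h(F)$.
\end{prop}

These two propositions give (\ref{ineq}). For rank $3$ there is nothing more to show. For rank $2$ we must have $h(F)\geq1$, since otherwise both heights would vanish. Hence
$$
h(P)\leq h(F)\leq3h(F)-2 .
$$
The cases of equality are verified in Section \ref{eq}, and the corollaries are proved in Sections \ref{Sint} and \ref{gap}.

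\section{A linear relation; the Proof of Proposition \ref{P1}}\label{lin}

Put $W=XY'-X'Y=\ell'(X,Y)$. In the next three displays, $F'$, $F_x$ and $F_y$ are evaluated at $(X,Y)$. The chain rule and (\ref{euler}) give
$$
F'=m'-X'F_x-Y'F_y,\qquad XF_x+YF_y=nm .
$$
Since $\mu m=m'$, we obtain
$$
R_1(X,Y)=-Y(X'F_x+Y'F_y)-WF_x+nY'm=Y'(nm-XF_x-YF_y)=0
$$
and
$$
R_2(X,Y)=X(X'F_x+Y'F_y)-WF_y-nX'm=X'(XF_x+YF_y-nm)=0 .
$$
A binary form that vanishes at $(X,Y)$ is divisible by $\ell$. This proves the existence of $G_1$ and $G_2$.

We now return to identities of forms. From (\ref{R1}), (\ref{R2}) and (\ref{euler}),
\begin{align*}
XR_1+YR_2&=-\ell'(XF_x+YF_y)+nWF\\
&=(Wx-X\ell')F_x+(Wy-Y\ell')F_y .
\end{align*}
Expanding shows that $Wx-X\ell'=-X'\ell$ and $Wy-Y\ell'=-Y'\ell$. Division by $\ell$ gives (\ref{rel1}). Similarly,
$$
xR_1+yR_2=\ell F'-n\ell'F+(n\ell'-\mu\ell)F=\ell(F'-\mu F),
$$
which gives (\ref{rel2}). The proof of Proposition \ref{P1} is complete.

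\begin{lemma}\label{scale}
Let $u,w,c\in K^*$.
\begin{enumerate}
\item If $(X,Y)$ is replaced by $(uX,uY)$, then $G_1$ and $G_2$ are replaced by $G_1-(u'/u)F_x$ and $G_2-(u'/u)F_y$.
\item If $F$ is replaced by $wF$, then $G_1$ and $G_2$ are multiplied by $w$.
\item If the derivation is multiplied by $c$, then $G_1$ and $G_2$ are multiplied by $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\mu$ becomes $\mu+nu'/u$. It follows that $nX'-\mu X$ and $nY'-\mu Y$ are multiplied by $u$. Also $\ell$ becomes $u\ell$, and $\ell'$ becomes $u\ell'+u'\ell$. Therefore $R_1$ and $R_2$ become $uR_1-u'\ell F_x$ and $uR_2-u'\ell F_y$. Now divide by $u\ell$.

In the second case $F'$ becomes $wF'+w'F$, and $\mu$ becomes $\mu+w'/w$. The two terms containing $w'$ cancel in each of (\ref{R1}) and (\ref{R2}).

The third assertion holds because every term of (\ref{R1}) and (\ref{R2}) is linear in the derivation.
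\end{proof}

\section{Points of rank $3$; the Proof of Proposition \ref{P2}}\label{r3}

Choose three monomials of degree $n-1$. For forms $A,B,C$ of that degree, let $[A,B,C]$ be the $3\times3$ determinant of their coefficients at these monomials. Put
$$
U=[F_x,F_y,G_1],\qquad V=[F_x,F_y,G_2].
$$
Since $P$ has rank $3$, one of $G_1,G_2$ lies outside the span of $F_x$ and $F_y$. We can therefore choose the monomials so that $(U,V)\neq(0,0)$. Applying the linear map $[F_x,F_y,\,\cdot\,]$ to (\ref{rel1}), we find
$$
XU+YV=0 .
$$
Thus $(U:V)=(Y:-X)$, and
\begin{equation}\label{hUV}
h(P)=h(U,V).
\end{equation}

Let $\varepsilon_v=1$ if $\lambda_v>0$, and $\varepsilon_v=0$ otherwise.

\begin{lemma}\label{local}
At every place $v$ we have
$$
v(U,V)\geq3v(F)-v(dt)-\varepsilon_v .
$$
\end{lemma}

\begin{proof}
Choose $u,w\in K^*$ with $v(u)=-v(X,Y)$ and $v(w)=-v(F)$. Let $\tau$ be a uniformizer at $v$ and put $c=dt/d\tau$. Repeat the construction of Section \ref{sp} with the pair $(uX,uY)$, the form $wF$ and the derivation $d/d\tau=c\,d/dt$. We mark the resulting objects with a tilde.

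A determinant is unchanged when a multiple of one column is added to another. Hence Lemma \ref{scale} gives
\begin{equation}\label{tilde}
(\widetilde U,\widetilde V)=c\,w^3(U,V).
\end{equation}
By construction,
$$
v(\widetilde F)=v(\widetilde X,\widetilde Y)=v(\widetilde\ell)=0,\qquad v(\widetilde m)=\lambda_v .
$$
Lemma \ref{logder} shows that $v(\widetilde\mu)\geq-\varepsilon_v$, and that all other quantities in (\ref{R1}) and (\ref{R2}) are now integral at $v$. So $v(\widetilde R_i)\geq-\varepsilon_v$ for $i=1,2$. As $v(\widetilde\ell)=0$, Lemma \ref{gauss} yields $v(\widetilde G_i)\geq-\varepsilon_v$.

The first two columns of the determinants $\widetilde U$ and $\widetilde V$ are integral at $v$. Therefore $v(\widetilde U,\widetilde V)\geq-\varepsilon_v$, and the lemma follows from (\ref{tilde}).
\end{proof}

Sum the inequality of Lemma \ref{local} over all places. By (\ref{canon}) and (\ref{hUV}),
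$$
-h(P)\geq-3h(F)-(2g-2)-s(F,P).
$$
This is Proposition \ref{P2}.

\section{Points of rank $2$; the Proof of Proposition \ref{P3}}\label{r2}

Here there are $a,b,c,e\in K$ such that
$$
G_1=aF_x+bF_y,\qquad G_2=cF_x+eF_y .
$$
Since $F_x$ and $F_y$ are independent, (\ref{rel1}) becomes
\begin{equation}\label{system}
X'=-(aX+cY),\qquad Y'=-(bX+eY).
\end{equation}
Define a derivation $D$ of $\overline K[x,y]$ by
$$
DA=A'-(ax+cy)A_x-(bx+ey)A_y .
$$
It maps the space of forms of each degree into itself. Relation (\ref{rel2}) says that $DF=\mu F$. By (\ref{system}), for every polynomial $A$,
\begin{equation}\label{eval}
\bigl(A(X,Y)\bigr)'=(DA)(X,Y).
\end{equation}

\begin{lemma}\label{flat}
Let $L$ be a linear factor of $F$ over $\overline K$, and let $\beta=L(X,Y)$. Then $\beta\ne0$ and $D(L/\beta)=0$.
\end{lemma}

\begin{proof}
We have $\beta\neq0$ because $m\neq0$. Write $F=L^rQ$, where $L$ does not divide $Q$. From $DF=\mu F$ we get
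$$
rQ\,DL+L\,DQ=\mu LQ .
$$
Hence $L$ divides $DL$, so $DL=\nu L$ with $\nu\in\overline K$. By (\ref{eval}) we also have $\beta'=\nu\beta$, and the claim follows.
\end{proof}

Take three pairwise non-proportional linear factors $L_1,L_2,L_3$ of $F$, and put $\beta_j=L_j(X,Y)$. There are non-zero $\gamma_1,\gamma_2\in\overline K$ with
\begin{equation}\label{gam}
\frac{L_3}{\beta_3}=\gamma_1\frac{L_1}{\beta_1}+\gamma_2\frac{L_2}{\beta_2}.
\end{equation}
Apply $D$ to this identity. Lemma \ref{flat} and the independence of $L_1$ and $L_2$ give $\gamma_1'=\gamma_2'=0$. Thus $\gamma_1,\gamma_2\in k^*$.

Let $\Delta_{ij}$ be the determinant of $L_i$ and $L_j$. Comparing (\ref{gam}) with the identity
$$
\Delta_{23}L_1+\Delta_{31}L_2+\Delta_{12}L_3=0,
$$
we obtain
$$
\Delta_{23}\beta_1=-\gamma_1\Delta_{12}\beta_3,\qquad \Delta_{31}\beta_2=-\gamma_2\Delta_{12}\beta_3 .
$$
Therefore the non-zero linear form
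$$
\Lambda=\gamma_2\Delta_{23}L_1-\gamma_1\Delta_{31}L_2
$$
vanishes at $(X,Y)$, and so $h(P)=h(\Lambda)$.

The coefficients of $\Lambda$ are trilinear over $k$ in those of $L_1$, $L_2$ and $L_3$. At every place of a field containing these coefficients, it follows that $v(\Lambda)\geq v(L_1)+v(L_2)+v(L_3)$. By Lemma \ref{gauss},
$$
h(P)\leq h(L_1)+h(L_2)+h(L_3)=h(L_1L_2L_3)\leq h(F).
$$
This proves Proposition \ref{P3}, and with it inequality (\ref{ineq}).

\section{Cases of equality}\label{eq}

In this section $K=k(t)$, so that $g=0$. We take the rows of the table in order.

\subsection*{Cubic forms of arbitrary height}
With $X=t^3+t$ and $Y=1-t^2$, we have
\begin{align*}
X(X^2-Y^2)&=t\,(t^8+2t^6+4t^4+2t^2-1),\\
tY(X^2+Y^2)&=t\,(-t^8-2t^6+4t^4-2t^2+1).
\end{align*}
Adding these gives (\ref{cubic}). Replace $t$ by $t^H$ and put
$$
F=x^3+t^Hx^2y-xy^2+t^Hy^3,\qquad P=(t^{3H}+t^H:1-t^{2H}).
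$$
The discriminant of $F$ is non-zero, as one sees at $t=0$. The two coordinates of $P$ are coprime, so $h(P)=3H$, while $h(F)=H$. The value of $F$ at these coordinates is $8t^{5H}$. Hence $\lambda_0=\lambda_\infty=5H$ and all other $\lambda_v$ vanish. So $s(F,P)=2$, and (\ref{ineq}) is an equality.

When $H=3j$, dividing the coordinates by $2t^{5j}$ gives a solution of (\ref{thue}) in $k[t,t^{-1}]$. Thus the bound for $h(X,Y)$ in Corollary \ref{int} is also attained for arbitrarily large $H$.

\subsection*{Forms of arbitrary degree}
We use the classical Pad\'e approximants to the square root. Let
$$
A=\sum_{i=0}^n\binom{2n+1}{2i}x^{n-i}y^i,\qquad B=\sum_{i=0}^n\binom{2n+1}{2i+1}x^{n-i}y^i .
$$
By the binomial theorem,
$$
uA(u^2,w^2)+wB(u^2,w^2)=(u+w)^{2n+1}.
$$
Taking $u=1-t$ and $w=t$, we see that $F=(1-t)A+tB$ satisfies
$$
F\bigl((1-t)^2,t^2\bigr)=1 .
$$
The polynomial $2uA(u^2,1)=(u+1)^{2n+1}+(u-1)^{2n+1}$ has simple roots, so $A$ has $n$ distinct linear factors. The discriminant of $F$ is therefore non-zero at $t=0$.

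The coefficients of $x^n$ and $y^n$ in $F$ are $1+2nt$ and $2n+1-2nt$. They are coprime, so $h(F)=1$. For $P=((1-t)^2:t^2)$ we have $h(P)=2$, and $\lambda_v>0$ only at infinity. Again (\ref{ineq}) is an equality.

Replacing $t$ by $t^H$ gives, for all $n\geq3$ and $H\geq1$, a polynomial solution of degree $2H$ for a form of height $H$. This is the lower bound $2$ mentioned in Section \ref{Intro}.

\subsection*{Constant forms}
For $F=xy(x+y)$ and $P=(t^d:1-t^d)$ with $d\geq1$, we have $h(P)=d$. The places with $\lambda_v>0$ are $0$, $\infty$ and the $d$-th roots of unity, so $s(F,P)=d+2$. This completes the proof of Theorem \ref{main}.

\section{Integral solutions; the Proof of Corollary \ref{int}}\label{Sint}

Let $X,Y\in\mathcal O_S$ satisfy (\ref{thue}). Then
\begin{equation}\label{lam1}
\lambda_v=-v(F)-n\,v(X,Y).
\end{equation}
We also have
\begin{equation}\label{Haff}
H=\sum_v\max(0,-v(F))=h(F)+\sum_v\max(0,v(F)).
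\end{equation}
If $v\notin S$ and $\lambda_v>0$, then (\ref{lam1}) forces $v(F)<0$. By (\ref{Haff}) there are at most $H$ such places, and there are none when all $a_i$ lie in $\mathcal O_S$. Theorem \ref{main} now gives
$$
h(X,Y)\leq4H+2g-2+|S|
$$
in general, and the same bound with $3H$ when the coefficients are in $\mathcal O_S$. In the excluded case $h(F)=h(P)=0$, both bounds are trivial because $H\geq1$.

Finally, by (\ref{lam1}), (\ref{sumlambda}) and (\ref{Haff}),
$$
h(1,X,Y)=\sum_v\max\bigl(0,-v(X,Y)\bigr)\leq\frac1n\sum_v\bigl(\lambda_v+\max(0,v(F))\bigr)=h(X,Y)+\frac Hn .
$$
This proves the corollary.

\section{A gap principle; the Proof of Corollary \ref{poly}}\label{gap}

A polynomial solution of (\ref{thue}) has coprime coordinates. Its height $h(X,Y)$ is therefore $N=\max(\deg X,\deg Y)$. We apply Corollary \ref{int} with $g=0$ and $S=\{\infty\}$ to get $N\leq3H-1$. (If all $a_i$ are constant, then $s(F,P)\le1$ and Theorem \ref{main} gives $N=0$.)

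To count solutions we sort them by roots and use a gap principle, as is customary over $\mathbb Z$; see \cite{BS}. Suppose that the coefficient of $t^H$ in $F$ has non-zero discriminant. By Hensel's lemma,
$$
F=t^HL_1\cdots L_n,
$$
where the $L_j$ are linear forms over $k[[1/t]]$ whose reductions modulo $1/t$ are non-zero and pairwise non-proportional. In particular, $\det(L_i,L_j)$ is a unit of $k[[1/t]]$ for $i\neq j$. We extend the degree function to $k((1/t))$.

Let $(X,Y)$ be a solution of degree $N$. Its vector of coefficients of $t^N$ is a zero of at most one of these reductions. Hence $\deg L_j(X,Y)=N$ for all but at most one $j$. The $n$ degrees add up to $-H<0$, so there is exactly one exceptional index, and for it
\begin{equation}\label{close}
\deg L_j(X,Y)=-H-(n-1)N .
\end{equation}

\textbf{Definition}. A solution \emph{belongs} to the index $j$ for which (\ref{close}) holds.

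\begin{lemma}\label{gapl}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be non-proportional solutions that belong to the same index, with degrees $N_1\leq N_2$. Then
$$
N_2\geq(n-1)N_1+H .
$$
\end{lemma}

\begin{proof}
Let $j$ be the common index and take any $i\neq j$. Up to a unit of $k[[1/t]]$, the non-zero polynomial $X_1Y_2-X_2Y_1$ equals
$$
L_j(X_1,Y_1)L_i(X_2,Y_2)-L_j(X_2,Y_2)L_i(X_1,Y_1).
$$
By (\ref{close}), both products have degree at most $N_2-(n-1)N_1-H$. This number must therefore be non-negative.
\end{proof}

Suppose that three pairwise non-proportional solutions belong to the same index, with degrees $N_1\leq N_2\leq N_3$. Lemma \ref{gapl} gives $N_2\geq H$, and then
$$
N_3\geq nH\geq3H .
$$
This contradicts $N_3\leq3H-1$. Proportional solutions of (\ref{thue}) differ by an $n$-th root of unity. Hence, up to such factors, at most two solutions belong to each of the $n$ indices, and Corollary \ref{poly} follows.

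\begin{thebibliography}{99}

\bibitem{BS} E. Bombieri and W. M. Schmidt, \emph{On Thue's equation}, Invent. Math. \textbf{88} (1987), 69--81.

\bibitem{Dav} H. Davenport, \emph{On $f^3(t)-g^2(t)$}, Norske Vid. Selsk. Forh. (Trondheim) \textbf{38} (1965), 86--87.

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{A note on Thue's equation over function fields}, Monatsh. Math. \textbf{118} (1994), 219--230.

\bibitem{FJP} C. Fuchs, A. Jurasi\'c and R. Paulin, \emph{Elementary resolution of a family of quartic Thue equations over function fields}, arXiv:1412.3216.

\bibitem{Gil} B. P. Gill, \emph{An analogue for algebraic functions of the Thue--Siegel theorem}, Ann. of Math. (2) \textbf{31} (1930), 207--218.

\bibitem{Kol} E. R. Kolchin, \emph{Rational approximation to solutions of algebraic differential equations}, Proc. Amer. Math. Soc. \textbf{10} (1959), 238--244.

\bibitem{Mas} R. C. Mason, \emph{Diophantine Equations over Function Fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

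\bibitem{Osg} C. F. Osgood, \emph{An effective lower bound on the ``diophantine approximation'' of algebraic functions by rational functions}, Mathematika \textbf{20} (1973), 4--15.

\bibitem{Sch} W. M. Schmidt, \emph{Thue's equation over function fields}, J. Austral. Math. Soc. Ser. A \textbf{25} (1978), 385--422.

\bibitem{Sto} W. W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford (2) \textbf{32} (1981), 349--370.

\bibitem{Yam} K. Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\bibitem{Zie} V. Ziegler, \emph{Thomas' conjecture over function fields}, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 289--309.

\end{thebibliography}

\end{document}
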